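# The mean field game master equation with Lévy noise: critical order and the sharp threshold below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakobsen and Rutkowski proved that the monotone master equation has a unique classical solution when the individual noise is a Lévy process of order greater than one. We prove this for every Lévy operator whose symbol has real part at least $c|\xi|$ at infinity. We also treat supercritical symbols of size $|\xi|/\kappa(|\xi|)$, where $\kappa$ is nondecreasing and $\kappa(R^2)\le C\kappa(R)$. For these, classical well-posedness holds if and only if $\int^\infty dR/(R\kappa(R))=\infty$. We also remove the additional monotonicity hypothesis of the earlier theorem and weaken its regularity and convexity assumptions.

## 1. Introduction

Let $\mathcal P$ be the set of all probability measures on $\mathbb R^d$, with the metric $d_0(m,m')=\|m-m'\|_{BL}$, where
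$$\|\mu\|_{BL}=\sup\Big\{\int\phi\,d\mu:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.$$
For $\Phi:\mathcal P\to\mathbb R$, the derivative $\Phi'=\delta\Phi/\delta m$ is a bounded continuous function such that
$$\Phi(m')-\Phi(m)=\int_0^1\!\!\int\Phi'(m+\lambda(m'-m),y)\,(m'-m)(dy)\,d\lambda .\tag{1.1}$$
Consider a Lévy operator and the real part of its symbol:
$$\mathcal L\phi=B\cdot D\phi+\operatorname{tr}(AD^2\phi)+\int\big(\phi(\cdot+z)-\phi-z\cdot D\phi\,1_{|z|<1}\big)\nu(dz),$$
$$\psi(\xi)=\xi\cdot A\xi+\int(1-\cos\xi\cdot z)\,\nu(dz).$$
Here $A\ge0$ is symmetric and $\int(1\wedge|z|^2)\,d\nu<\infty$. The master equation on $[0,T]\times\mathbb R^d\times\mathcal P$ is
$$\begin{aligned}&-\partial_tU-\mathcal L_xU+H(x,D_xU)\\&\qquad-\int\big[\mathcal L_y-D_pH(y,D_xU(t,y,m))\cdot D_y\big]U'(t,x,m,y)\,m(dy)=F(x,m),\\&U(T,x,m)=G(x,m).\end{aligned}\tag{ME}$$
As in [JR], a *classical solution* is a pointwise solution for which $\partial_tU$, $D_x^aU$ and $D_x^aD_y^bU'$, $0\le a,b\le2$, are bounded and uniformly continuous.

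### 1.1. Previous results

For Brownian noise, global classical solutions go back to [CCD, CDLL]. For Lévy noise, the best global result under Lasry–Lions monotonicity that we know of is that of Jakobsen and Rutkowski [JR, Theorem 6.2]. It assumes that the heat kernel satisfies
$$\|D^kK_t\|_{L^1}\lesssim t^{-k/\alpha}\qquad\text{for some }\alpha\in(1,2].\tag{K}$$
It also requires a second monotonicity condition, (M2) in [JR], on $F'$ and $G'$. Its other hypotheses include $c^{-1}I\le D^2_{pp}H\le cI$, bounds on four derivatives of $H$, $G(\cdot,m)\in C_b^{3+\sigma}$, and Lipschitz dependence of $F',G'$ on $m$.

Liu and Zhang [LZ] treat jumps of finite intensity on short time intervals. Degenerate Brownian noise is allowed under the different hypothesis of displacement monotonicity [BMM]. For fractional Laplacians of order at most one, Cirant and Goffi [CG] obtain weak solutions of the mean field game system.

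For single equations without mean field coupling, regularity at order one is known for $(-\Delta)^{1/2}$ [KNS, S, CV] and for classes of absolutely continuous kernels [SS]. Shocks form below order one [ADV, KNS]. An Osgood-type threshold was found in [DKSV] for the one-dimensional Burgers equation with regular symmetric kernels. The Hamilton–Jacobi theory for general Lévy operators in [JR2] assumes (K).

### 1.2. Results

Call $\kappa:[1,\infty)\to[1,\infty)$ a *gauge* if it is nondecreasing and $\kappa(R^2)\le C\kappa(R)$. A gauge grows at most like a power of $\log R$. The Osgood condition is
$$\int_1^\infty\frac{dR}{R\,\kappa(R)}=\infty.\tag{1.2}$$

Our assumptions are as follows.

**(L)** One of the following holds.

- **(L1)** $\psi(\xi)\ge c|\xi|$ for large $|\xi|$, with $c>0$.
- **(L2)** $\psi(\xi)\ge|\xi|/\kappa(|\xi|)$ for large $|\xi|$, with a gauge satisfying (1.2), and $\int_{|z|<1}|z|^\gamma\,d\nu<\infty$ for some $\gamma\in[1,2)$.

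**(H)** $H\in C^3(\mathbb R^{2d})$ and $|D_xH|\le C(1+|p|)$. On each set $\mathbb R^d\times\{|p|\le R\}$, $H$ and its derivatives up to order three are bounded, and $D^2_{pp}H\ge c_RI$ with $c_R>0$.

**(C)** For some $\sigma\in(0,1)$, $F(\cdot,m)$ is bounded in $C^2_b$ and $G(\cdot,m)$ in $C_b^{2+\sigma}$, uniformly in $m$. For $\Phi=F,G$, the derivative $\Phi'(x,m,y)$ is uniformly continuous, and $x\mapsto\Phi'(x,m,\cdot)$ is bounded in $C_b^{2+\sigma}(\mathbb R^d;C_b^{2+\sigma}(\mathbb R^d))$, uniformly in $m$.

**(M)** For $\Phi=F,G$ and $m,m'\in\mathcal P$, we have $\int(\Phi(x,m)-\Phi(x,m'))\,(m-m')(dx)\ge0$.

**Theorem 1.** *Assume (L), (H), (C) and (M). Then for every $T>0$, (ME) has a unique classical solution.*

**Theorem 2.** *Suppose that for some unit vector $e$,*
$$\int_1^\infty\psi(\rho e)\rho^{-2}\,d\rho<\infty.\tag{1.3}$$
*Let $T>0$, $H=|p|^2/2$, $F=0$ and $G=\lambda\cos(e\cdot x)$. These data satisfy (H), (C) and (M), but for large $\lambda$, (ME) has no classical solution.*

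Condition (1.3) says that the noise has finite variation in the direction $e$. Say that (ME) is *well posed for $\mathcal L$* if it has a unique classical solution for all $T$ and all data satisfying (H), (C) and (M).

**Corollary 3.**

1. *If $\psi(\xi)\asymp|\xi|/\kappa(|\xi|)$ at infinity for a gauge $\kappa$, then (ME) is well posed if and only if (1.2) holds. For $\psi\asymp|\xi|/\log^a|\xi|$, this means $a\le1$.*
2. *For nondegenerate $\alpha$-stable noise with any spectral measure, (ME) is well posed if and only if $\alpha\ge1$.*
3. *For $\mathcal L=-\sum_i(-\partial_i^2)^{\alpha_i/2}$, (ME) is well posed if and only if $\min_i\alpha_i\ge1$.*

Theorem 1 contains [JR, Theorem 6.2]. Indeed, (K) gives $|\xi|e^{-t\psi(\xi)}\le Ct^{-1/\alpha}$. Taking $t$ to be a large multiple of $|\xi|^{-\alpha}$ gives $\psi(\xi)\ge c|\xi|^\alpha$, and hence (L1). The other hypotheses of [JR] imply (H), (C) and (M).

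The main improvement is the range of operators, which now reaches the threshold of Corollary 3. The Lévy measure may be singular and nonsymmetric. In addition, (M2) is removed, $H$ and $G$ need one derivative fewer, and Hamiltonians such as $(1+|p|^2)^{q/2}$ are allowed for every $q\ge1$. We do not decide the operators that satisfy neither (L) nor (1.3).

The core of the paper is a regularity theorem for
$$-\partial_tu-\mathcal Lu+H(x,Du)=f\quad\text{on }[t_0,T]\times\mathbb R^d,\qquad u(T)=g.\tag{HJ}$$
We write $\|\cdot\|_a$ for the norm of $C_b^a(\mathbb R^d)$. The class $C_b^{1,2}$ consists of the functions $w(t,x)$ with $w,\partial_tw,Dw,D^2w$ bounded and continuous.

**Theorem 4.** *Assume (L) and (H), and let $0<\sigma\le1/9$. Suppose that $f$ is uniformly continuous and $\sup_t\|f(t)\|_2+\|g\|_{2+\sigma}\le K$. Then (HJ) has a unique solution $u\in C_b^{1,2}$, and*
$$\|\partial_tu\|_\infty+\sup_t\|u(t)\|_{2+\sigma}\le C(\mathcal L,H,T,\sigma,K).$$

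### 1.3. Method

The Duhamel argument of [JR] needs $\|DK_t\|_{L^1}$ to be integrable in time, which fails at order one. We instead bound the distance of $u$ from its tangent planes by the quadratic variation of $Du$ along optimal trajectories. This gives a quadratic inequality between the oscillations of $Du$ at different scales. Condition (1.2) is what makes its iteration succeed.

Several ingredients are borrowed. The quadratic variation identity is a probabilistic form of Evans' adjoint estimate [E]. The principle that a continuous gradient implies smoothness appears in [CV]. Freezing the drift and localizing in frequency are used for linear supercritical problems in [CMP, CZZ]. Section 5 follows the linearization scheme of [CDLL, JR], but solves the linearized system by the Lax–Milgram lemma.

## 2. Preliminaries

Constants never depend on $t_0\in[0,T]$ or on the measures involved. Since (C) persists when $\sigma$ is lowered, we assume $\sigma\le1/9$ and put $\beta=\sigma/5$. Under (L1) we take $\kappa$ constant. Thus in both cases $\psi(\xi)\ge|\xi|/\kappa(|\xi|)$ for $|\xi|\ge R_0$, where $R_0\ge1$. For $0<\lambda\le1$ put
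$$[v]_\lambda=\sup_{t,\ x\ne y}|v(t,x)-v(t,y)|/|x-y|^\lambda .$$

**Processes.** Let $L$ be the Lévy process generated by $\mathcal L$. Let $\mathcal L_0$ be obtained from $\mathcal L$ by deleting $B$ and the jumps $|z|\ge1$. Denote its process by $Z$ and the real part of its symbol by $\psi_0$. Then $L$ is the sum of $Z$ and an independent process, and
$$\psi_0\ge\psi-C,\qquad \mathbb EZ_s=0,\qquad \mathbb E|Z_s|^2\le Cs.$$

A *drift* is a uniformly continuous field $b(t,x)$ with $\sup_t\|b(t)\|_1<\infty$. The equation
$$X_s^{t,x}=x+\int_t^sb(r,X^{t,x}_r)\,dr+L_s-L_t$$
is pathwise an ordinary differential equation. Its solution is a Markov process, and it is $C^1$ in $x$ with bounded Jacobian. Hence $P_{t,s}\phi(x)=\mathbb E\phi(X_s^{t,x})$ is a bounded operator on $C_b^1$.

Put $\mathcal A=\partial_t+\mathcal L+b\cdot D$. For $w\in C_b^{1,2}$, Itô's formula gives
$$w(t)=P_{t,s}w(s)-\int_t^sP_{t,r}\,\mathcal Aw(r)\,dr.\tag{2.1}$$
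Applying this to $|x-y|^2/(1+|x-y|^2)$, we get
$$\mathbb E\big(1\wedge|X_s^{t,x}-y|^2\big)\le C(|x-y|^2+s-t),\tag{2.2}$$
where $C$ depends on $b$ only through $\|b\|_\infty$.

**Comparison.** Let $u,\hat u\in C_b^{1,2}$ solve (HJ) with data $(f,g)$ and $(\hat f,\hat g)$. Then $w=\hat u-u$ satisfies
$$(\partial_t+\mathcal L+\bar b\cdot D)w=f-\hat f,\qquad \bar b=-\int_0^1D_pH(x,Du+\lambda Dw)\,d\lambda .\tag{2.3}$$
By (2.1), for any Lévy operator,
$$\|\hat u-u\|_\infty\le\|\hat g-g\|_\infty+T\|\hat f-f\|_\infty.\tag{2.4}$$

**Dyadic decomposition.** Let $(\varphi_j)_{j\ge0}$ be the usual Littlewood–Paley kernels. For $j\ge1$ we have $\varphi_j=2^{jd}\varphi(2^j\cdot)$, where $\varphi$ is a Schwartz function with spectrum in $\{1/2\le|\xi|\le2\}$. For noninteger $a>0$ (see [BCD, Chapter 2]),
$$\|\phi\|_a\asymp\sup_{j\ge0}2^{ja}\|\varphi_j*\phi\|_\infty.\tag{2.5}$$

## 3. A modulus of continuity for the gradient

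Assume the hypotheses of Theorem 4. Let $u$ be a *regular* solution of (HJ), meaning that both $u$ and $v=Du$ belong to $C_b^{1,2}$. Constants depend only on $\mathcal L,T,\sigma,K$ and the bounds in (H).

The constants in Sections 3 and 4 are uniform over the operators $\mathcal L+\epsilon\Delta$, $0\le\epsilon\le1$. This is because $A$ enters only through an upper bound for its norm and the lower bound for $\psi$.

Take $b=-D_pH(x,v)$. Differentiating (HJ) gives
$$\mathcal Av=h,\qquad h=D_xH(x,v)-Df.\tag{3.1}$$
Since $|h|\le C(1+|v|)$, formula (2.1) and Gronwall's lemma bound $v$. Hence $b$ and $h$ are bounded. Formula (2.1) with zero drift then bounds $u$. Define
$$\omega(r)=\sup\{|v(t,x)-v(t,y)|:\ t\in[t_0,T],\ |x-y|\le r\}.$$

**Proposition 5.** *There is a function $\omega_*$, depending only on the quantities above, such that $\omega\le\omega_*$ and*
$$\omega_*(r)\,\kappa(1/r)\log(1/r)\to0\qquad\text{as }r\to0.$$

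**Proof.** Fix $t$ and $\ell\in(0,1]$. Put $\tau=\ell^4$ and $t'=\min(t+\tau,T)$. Define
$$W(s,x,z)=u(s,x)+z\cdot v(s,x)-u(s,x+z),\qquad Q(s,x,z)=v(s,x+z)-v(s,x),$$
$$\mathcal G(x,z)=\mathbb E\int_t^{t'}|Q(s,X_s^{t,x},z)|^2\,ds.$$

*Step 1: distance from the tangent plane.* We claim that
$$-C|z|^2\le W(t,x,z)\le C\big(|z|^2/\tau+\mathcal G(x,z)\big).\tag{3.2}$$
Write $\mathsf H=H-f$. For fixed $z$, (HJ) and (3.1) give
$$-\mathcal AW=\mathsf H(x+z,v+Q)-\mathsf H(x,v)-D_x\mathsf H(x,v)\cdot z-D_p\mathsf H(x,v)\cdot Q.$$
By Taylor's formula, (H) and Young's inequality,
$$c|Q|^2-C|z|^2\le-\mathcal AW\le C|Q|^2+C|z|^2.\tag{3.3}$$
Also $|W(T,\cdot,z)|\le C|z|^2$. Thus (2.1) on $[t,T]$ gives the lower bound in (3.2). On $[t,t']$ it gives
$$W(t,x,z)\le\mathbb EW(t',X_{t'}^{t,x},z)+C|z|^2+C\mathcal G(x,z).$$

It remains to bound the expectation by $C|z|^2/\tau$. This is clear if $t'=T$. Otherwise put $z_s=(s-t)z/\tau$ and $\widetilde W(s,x)=W(s,x,z_s)$. Since $D_zW=-Q$, (3.3) gives
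$$\mathcal A\widetilde W\le-c|Q|^2+C|z|^2+|z||Q|/\tau\le C|z|^2/\tau^2,$$
where $Q$ is evaluated at $z_s$. As $\widetilde W(t)=0$, formula (2.1) gives the required bound.

*Step 2: quadratic variation.* Write $X=X^{t,x}$. The process $v(s,X_s)-\int_t^sh(r,X_r)\,dr$ is a bounded martingale. Its variance at time $t'$ is at most its mean square distance from the constant $v(t',x)$. By (2.2), $\mathbb P(|X_{t'}-x|>\ell)\le C\ell^2$. The Itô isometry therefore gives
$$\int\mathcal G(x,z)\,\nu(dz)+2\sum_i\mathbb E\int_t^{t'}|D^2u(s,X_s)a_i|^2ds\le C\big(\omega(\ell)^2+\ell^2\big),\tag{3.4}$$
where the $a_i$ are the columns of $A^{1/2}$.

Take $\ell=1$ for a moment. By (3.2) and (3.4), $\int_{|z|<1}W(t,x,z)\,\nu(dz)\le C$. Next put $z=\epsilon a_i$ in (3.2), divide by $\epsilon^2$, let $\epsilon\to0$ and sum over $i$. With (3.4), this gives $-\operatorname{tr}(AD^2u)\le C$. Thus $-\mathcal L_0u\le C$ everywhere, and so
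$$\mathbb EW(t,x,Z_r)=u(t,x)-\mathbb Eu(t,x+Z_r)\le Cr\qquad(r>0).\tag{3.5}$$

*Step 3: an inequality between scales.* We show that, whenever $R_0\le R\le r^{-1/3}$,
$$\omega(r)\int_R^{r^{-1/3}}\frac{d\rho}{\rho\kappa(\rho)}\le C\big(\omega(\ell)^2+\ell^2+\eta(R,\ell)\big),\tag{3.6}$$
where
$$\eta(R,\ell)=\frac1R+\int_{|z|<1}\min\Big(\frac1R,\frac{|z|^2}{\ell^4}\Big)\nu(dz).$$

Let $|x-y|\le r$ and $q=v(t,x)-v(t,y)$. It suffices to prove (3.6) with $|q|$ in place of $\omega(r)$. If $|q|<r^{1/3}$, the left side is at most $1/R$. So assume $|q|\ge r^{1/3}$.

Since $u$ is Lipschitz, $W(t,x,z)-W(t,y,z)=q\cdot z+O(r)$, uniformly in $z$. The lower bound in (3.2) then gives
$$|q\cdot z|\le W(t,x,z)+W(t,y,z)+C|z|^2+Cr.$$
By (3.5) and (3.2), there is a constant $\Lambda$ such that
$$\mathbb E|q\cdot Z_r|\le\tfrac12\Lambda r,\qquad |q\cdot z|\le\tfrac12\Lambda\big(r+|z|^2/\tau+\mathcal G(x,z)+\mathcal G(y,z)\big).\tag{3.7}$$
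For $\xi=q/(\Lambda r)$, the first inequality gives
$$e^{-r\psi_0(\xi)}=|\mathbb Ee^{i\xi\cdot Z_r}|\ge1-\mathbb E|\xi\cdot Z_r|\ge1/2.$$
Let $S=\{|z|<1:|q\cdot z|\le\Lambda r\}$. Since $1-\cos a\ge a^2/3$ for $|a|\le1$, we obtain
$$q\cdot Aq+\int_S|q\cdot z|^2\,\nu(dz)\le Cr.\tag{3.8}$$

The quantity to be bounded is at most
$$|q|\int_R^{r^{-1/3}}\psi(\rho q/|q|)\,\rho^{-2}d\rho.$$
We split $\psi$ into three parts.

- By (3.8), the matrix $A$ and the jumps in $S$ contribute at most $Cr^{2/3}/|q|\le Cr^{1/3}\le C/R$.
- The jumps $|z|\ge1$ contribute at most $C/R$.
- For the remaining jumps, the term $\Lambda r/2$ in the second inequality of (3.7) can be absorbed into the left side. Using $\int_0^\infty(1-\cos\rho a)\rho^{-2}d\rho=\pi|a|/2$, we get
$$\begin{aligned}|q|\int_R^\infty\frac{1-\cos(\rho\, q\cdot z/|q|)}{\rho^2}\,d\rho&\le C\min\Big(\frac1R,|q\cdot z|\Big)\\&\le C\Big[\min\Big(\frac1R,\frac{|z|^2}\tau\Big)+\mathcal G(x,z)+\mathcal G(y,z)\Big].\end{aligned}$$

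Integrating the last bound against $\nu$ and using (3.4) proves (3.6).

*Step 4: conclusion under (L1).* By dominated convergence, there is $R(\ell)\ge2R_0$ with $\eta(R(\ell),\ell)\le\ell^2$. Since $\kappa$ is constant, (3.6) gives
$$\omega(r)\log(1/r)\le C(\omega(\ell)^2+\ell^2)\qquad\text{for }r\le R(\ell)^{-6}.$$
With $\ell=1$, this yields $\omega(r)\le C/\log(1/r)$ for small $r$. Inserting this bound on the right gives, for every small $\ell$,
$$\omega(r)\log(1/r)\le C/\log^2(1/\ell)\qquad\text{for }r\le R(\ell)^{-6}.$$
This proves the assertion.

*Step 5: conclusion under (L2).* We have $\eta(R,\ell)\le R^{-1}+CR^{\gamma/2-1}\ell^{-2\gamma}$. Choose $k\ge\log R_0$ with $k(1-\gamma/2)\ge6$. Then $\eta(\ell^{-k},\ell)\le C\ell^2$. Put $N=6k$ and, for $n\ge0$,
$$r_n=\exp(-N^n),\qquad \omega_n=\omega(r_n)+r_n,\qquad\theta_n=N^n/\kappa(1/r_n).$$
Clearly $\theta_n\le N^n$, and the gauge property gives $\theta_{n+1}\ge c\theta_n$. The part of the integral (1.2) over $[1/r_n,1/r_{n+1}]$ is at most $N\theta_n$. Hence $\sum\theta_n=\infty$.

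For $m>n$, apply (3.6) with $r=r_m$, $\ell=r_n$ and $R=r_n^{-k}$. The range of integration contains the disjoint intervals $[\exp(N^j/6),\exp(N^j/3)]$ for $n<j\le m$. The $j$-th interval contributes at least $\theta_j/6$. Also $r_m\sum_{j\le m}\theta_j\le2r_m\log(1/r_m)\le Cr_n^2$. Therefore
$$\omega_m\sum_{j=n+1}^m\theta_j\le C\omega_n^2.\tag{3.9}$$
Taking $m=n+1$, we see that $y_n=\omega_n/\theta_n$ satisfies $y_{n+1}\le C_*y_n^2$.

Suppose that $C_*y_n>1/2$ for all $n\le n_1$. The sequence $\omega_n$ is positive and decreasing. Split $\{0,\dots,n_1\}$ into the intervals on which $2^{-i-1}\omega_0<\omega_n\le2^{-i}\omega_0$. If such an interval has first element $n$ and last element $m$, then (3.9) gives
$$\sum_{j=n}^m\theta_j\le2C_*\omega_n+C\omega_n^2/\omega_m\le C2^{-i}.$$
Summing over $i$ gives $\sum_{j\le n_1}\theta_j\le C$. Since the series diverges, $n_1$ is bounded by a constant.

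So $C_*y_{n_*}\le1/2$ for some $n_*\le C$. The quadratic recursion then yields
$$\omega_n\le CN^n\,2^{-2^{n-n_*}}\qquad(n\ge n_*).$$
For $r\in[r_{n+1},r_n]$ we have $\omega(r)\le\omega_n$ and $\kappa(1/r)\log(1/r)\le C^{n+1}$. The assertion follows. ∎

## 4. From continuity to smoothness

Put $\tau_j=8(d+1)\,j\,\kappa(2^{j+1})\,2^{-j}$. For every $\epsilon>0$ we have $\tau_j\le C_\epsilon2^{-j(1-\epsilon)}$.

**Lemma 6.** *Assume (L). Let $b$ be a drift, and let $v\in C_b^{1,2}$ satisfy $\mathcal Av=h$. Let $\Omega$ be nondecreasing with $r\wedge1\le\Omega(r)\le K$. Suppose that $|b|\le K$ and*
$$|b(t,x)-b(t,y)|\le K\Omega(|x-y|),\qquad|h(t,x)-h(t,y)|\le M\Omega(|x-y|).$$
*Put $\epsilon_j=\tau_j\Omega(2^{-j/4})$. Then for $0<\lambda\le1$ and $j\ge j_0(\mathcal L)$,*
$$\|\varphi_j*v(t)\|_\infty\le\|\varphi_j*v(T)\|_\infty+C_K\big(4^{-j}\|v\|_\infty+[v]_\lambda\epsilon_j^\lambda+M\epsilon_j\big).$$
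*The constant does not depend on $\|Db\|_\infty$.*

**Proof.** Let $k_j(x)=\mathbb E\varphi_j(x+Z_{\tau_j})$. For large $j$, we have $\tau_j\psi_0\ge2(d+1)j$ on the spectrum of $\varphi_j$. Fourier inversion gives $\|k_j\|_\infty\le C2^{jd}4^{-(d+1)j}$. Also $\int|x|^2|k_j|\,dx\le C$. Splitting at $|x|=2^j$ gives $\|k_j\|_{L^1}\le C4^{-j}$. Since $L-Z$ is independent of $Z$,
$$\|\mathbb E(\varphi_j*\phi)(\cdot+L_{\tau_j})\|_\infty\le C4^{-j}\|\phi\|_\infty.\tag{4.1}$$

Fix $(t,x_0)$ and let $t'=\min(t+\tau_j,T)$. Put $b_0=\int_t^{t'}b(s,x_0)\,ds$ and $h_0=\int_t^{t'}h(s,x_0)\,ds$. By (2.1) and Jensen's inequality,
$$\big|v(t,x)-\mathbb Ev(t',x+b_0+L_{t'}-L_t)+h_0\big|\le C[v]_\lambda\Theta(x)^\lambda+M\Theta(x),\tag{4.2}$$
where $\Theta(x)=\mathbb E\int_t^{t'}\Omega(|X_s^{t,x}-x_0|)\,ds$.

Let $\ell=2^{-j/4}$. Using (2.2), $\tau_j\le C\ell^3$ and $\Omega(\ell)\ge\ell$, we get
$$\Theta(x)\le\tau_j\big[\Omega(\ell)+C\ell^{-2}(\tau_j+|x-x_0|^2)\big]\le C\epsilon_j(1+4^j|x-x_0|^2).$$

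Integrate the expression inside the absolute value in (4.2) against $\varphi_j(x_0-x)\,dx$. The constant $h_0$ disappears. Thus $\varphi_j*v(t)(x_0)$ differs from
$$\mathbb E(\varphi_j*v(t'))(x_0+b_0+L_{t'}-L_t)$$
by at most $C([v]_\lambda\epsilon_j^\lambda+M\epsilon_j)$. If $t'=T$, this expectation is bounded by $\|\varphi_j*v(T)\|_\infty$. Otherwise (4.1) applies. ∎

**Proof of Theorem 4.** Uniqueness follows from (2.4).

*A priori estimate.* Let $u$ be a regular solution. Apply Lemma 6 to (3.1) with $\Omega(r)=\omega(r)+r\wedge1$, $M=C$ and $\lambda=1/2$. This gives
$$2^{j/2}\|\varphi_j*v(t)\|_\infty\le C+C(2^j\epsilon_j)^{1/2}[v]_{1/2}\qquad(j\ge j_0).$$
Since $\kappa(2^{j+1})\le C\kappa(2^{j/4})$, Proposition 5 shows that $2^j\epsilon_j\to0$ at a rate independent of $u$. Use the last estimate for $j\ge j_1$, with $j_1$ a large constant, and the bound on $\|v\|_\infty$ for $j<j_1$. By (2.5), $[v]_{1/2}\le C+\frac12[v]_{1/2}$. Hence $[v]_{1/2}\le C$.

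We may now apply Lemma 6 with $\Omega(r)=(r\wedge1)^{1/2}$ and $\lambda=1$. Here $\epsilon_j=\tau_j2^{-j/8}\le C2^{-j(1+\sigma)}$, so
$$\sup_t\|v(t)\|_{1+\sigma}\le C(1+[v]_1).$$
The interpolation inequality $[v]_1\le\epsilon\sup_t\|v(t)\|_{1+\sigma}+C_\epsilon\|v\|_\infty$ gives $\sup_t\|u(t)\|_{2+\sigma}\le C$. The equation then bounds $\partial_tu$.

*Existence.* Mollify $H$ in $(x,p)$ and $f,g$ in $x$. The resulting $H_n,f_n,g_n$ satisfy our hypotheses with uniform constants, and $f_n\in C([t_0,T];C_b^2)$. Replace $\mathcal L$ by $\mathcal L+n^{-1}\Delta$.

We use the following case of the existence theorem in [JR, §3.4]. If the diffusion matrix is positive definite, $H$ is smooth with each derivative bounded for bounded $p$, $|D_xH|\le C(1+|p|)$, $f\in C([t_0,T];C^2_b)$ and $g\in C_b^\infty$, then (HJ) has a classical solution in $C([t_0,T];C_b^3)$.

This gives solutions $u_n$. By the equation they are regular, so they obey the a priori estimate uniformly in $n$. Each $u_n$ solves the original equation with terminal value $g_n$ and right side
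$$f_n+n^{-1}\Delta u_n+(H-H_n)(x,Du_n),$$
which tends to $f$ uniformly. By (2.4), $(u_n)$ is uniformly Cauchy. By interpolation it converges in $C([t_0,T];C^2_b)$, and by the equation $\partial_tu_n$ converges uniformly. The limit is the required solution. ∎

We also need a linear estimate.

**Lemma 7.** *Assume (L). Let $b$ be a drift with $\sup_t\|b(t)\|_{1+\sigma}\le K$, and let $\phi\in C_b^{2+\beta}$. Then $w(t)=P_{t,s}\phi$, $t\le s$, satisfies*
$$\|w(t)\|_{2+\beta}\le C_K\|\phi\|_{2+\beta},\qquad w\in C_b^{1,2},\qquad\mathcal Aw=0.$$

**Proof.** The last two assertions follow from any uniform bound on $\|w(t)\|_{2+\beta}$. Indeed, for $t<t'\le s$, the Markov property and (2.1) give
$$w(t)-w(t')=\int_t^{t'}P_{t,r}(\mathcal L+b(r)\cdot D)w(t')\,dr.$$
So $w$ is Lipschitz in time and, by interpolation, continuous into $C^2_b$. Dividing by $t'-t$ and passing to the limit gives $\mathcal Aw=0$.

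To prove the bound, suppose first that $b$ and $\phi$ have bounded spatial derivatives of all orders. Differentiating the flow shows that $w$ does too. Thus $v=Dw\in C_b^{1,2}$ satisfies $\mathcal Av=-(Db)^{\mathsf T}v$, and $\|v\|_\infty\le C_K\|\phi\|_1$.

Apply Lemma 6 with terminal time $s$ and
$$\Omega(r)=(r\wedge1)^\sigma,\qquad\lambda=1,\qquad M=C_K(\|v\|_\infty+[v]_1).$$
Since $\epsilon_j=\tau_j2^{-j\sigma/4}\le C2^{-j(1+\beta)}$, we get
$$\sup_t\|v(t)\|_{1+\beta}\le C_K(\|\phi\|_{2+\beta}+[v]_1).$$
Interpolation removes the last term.

For general $b$ and $\phi$, mollify both in $x$. The corresponding functions $w$ converge uniformly by Gronwall's lemma, and the bound passes to the limit. ∎

## 5. Proof of Theorem 1

Let $\|\cdot\|_-$ be the norm of the dual of $C_b^{2+\beta}$. For finite signed measures, $\|\mu\|_-\le C\|\mu\|_{BL}$. For a kernel $k(x,y)$ and a functional $\rho$, write $(k\rho)(x)=\langle\rho,k(x,\cdot)\rangle$. By (C) and (1.1), for $\Phi=F,G$,
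$$\|\Phi'(m)\rho\|_{2+\sigma}\le C\|\rho\|_-,\qquad\|\Phi(\cdot,\hat m)-\Phi(\cdot,m)\|_{2+\sigma}\le Cd_0(m,\hat m).\tag{5.1}$$

### 5.1. Two elementary lemmas

**Lemma 8.** *Let $k_\vartheta(x,y)$ be bounded and uniformly continuous in $(\vartheta,x,y)$, where $\vartheta$ ranges over a metric space. Suppose that $\|k_\vartheta\mu\|_{2+\beta}\le C\|\mu\|_-$ for all $\vartheta$ and all finite signed measures $\mu$. Then the derivatives $D_x^aD_y^bk$, $a,b\le2$, exist and are bounded and uniformly continuous in all variables.*

**Proof.** Put $k^{ij}=(\varphi_i\otimes\varphi_j)*k$. Take $\mu$ with density $\varphi_j(y-\cdot)$ and use (2.5) twice. This gives $|k^{ij}|\le C2^{-(2+\beta)(i+j)}$. By Bernstein's inequality, $|D_x^aD_y^bk^{ij}|\le C2^{-\beta(i+j)}$. Each of these derivatives is uniformly continuous in all variables. The series $k=\sum k^{ij}$ converges uniformly together with them. ∎

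Lemma 8 applies to $F'$ and $G'$. Together with (1.1), it gives
$$\|\Phi(\cdot,\hat m)-\Phi(\cdot,m)-\Phi'(m)(\hat m-m)\|_1=o(d_0(m,\hat m)),\tag{5.2}$$
uniformly in $m,\hat m$.

The next lemma replaces hypothesis (M2) of [JR].

**Lemma 9.** *Let $\Phi=F$ or $G$, and let $m\in\mathcal P$. Then $\langle\rho,\Phi'(m)\rho\rangle\ge0$ in each of the following cases:*

1. *$\rho$ is a finite signed measure of total mass zero;*
2. *$\langle\rho,\phi\rangle=\int D\phi(Y)\cdot V\,d\Pi$, where $\Pi$ is a finite measure on some space, $Y$ and $V$ are measurable maps into $\mathbb R^d$, and $V\in L^1(\Pi)$.*

**Proof.** In the first case, after scaling, $\rho=\mu_1-\mu_2$ with $\mu_i\in\mathcal P$. Apply (M) to $m^i=(1-h)m+h\mu_i$ and use (1.1). After division by $h^2$,
$$\int_0^1\langle\rho,\Phi'(m^2+\lambda h\rho)\rho\rangle\,d\lambda\ge0.$$
Now let $h\to0$.

In the second case, apply the first to $\rho_h=h^{-1}\big((Y+hV)_\#\Pi-Y_\#\Pi\big)$. Since $D_xD_y\Phi'$ is bounded and continuous, dominated convergence gives $\langle\rho_h,\Phi'(m)\rho_h\rangle\to\langle\rho,\Phi'(m)\rho\rangle$. ∎

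### 5.2. Equilibria

An *equilibrium* on $[t_0,T]$ is a pair $(u,m)$ with the following properties.

- The function $u\in C_b^{1,2}$ solves (HJ) with $f=F(\cdot,m_t)$ and $g=G(\cdot,m_T)$.
- The measure $m_t$ is the law at time $t$ of the process with drift $b=-D_pH(x,Du)$ and initial law $m_{t_0}$.

By Theorem 4, $u(t)$ is bounded in $C_b^{2+\sigma}$ uniformly over all equilibria. So Lemma 7 applies to $b$, and to the drift $\bar b$ in (2.3), with uniform constants.

**Proposition 10.** *For every initial law there is a unique equilibrium. If $(u,m)$ and $(\hat u,\hat m)$ are equilibria and $\varepsilon=d_0(m_{t_0},\hat m_{t_0})$, then*
$$\sup_t\big(\|\hat u(t)-u(t)\|_{2+\beta}+d_0(m_t,\hat m_t)\big)\le C\varepsilon.\tag{5.3}$$

**Proof.** *Existence.* Given $m\in C([t_0,T];\mathcal P)$, solve (HJ) by Theorem 4. Let $\tilde m$ be the flow of laws for the resulting drift and the prescribed initial law. The drift is bounded independently of $m$. Hence, by (2.2) and the equation for $X$,
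$$d_0(\tilde m_t,\tilde m_s)\le C|t-s|^{1/2},$$
$$\tilde m_t(|x|>R)\le\mathbb P\big(|X_{t_0}|+CT+\sup_{t_0\le s\le T}|L_s-L_{t_0}|>R\big)\quad\text{for all }R.$$
The flows satisfying these bounds form a convex set. It is compact by the Prokhorov and Arzelà–Ascoli theorems.

The map $m\mapsto\tilde m$ is continuous. Indeed, (5.1), (2.4) and interpolation give uniform convergence of the drifts, and Gronwall's lemma gives convergence of the processes. Schauder's theorem yields a fixed point.

*Stability.* We use the Lasry–Lions argument [LL]. Put $w=\hat u-u$, $\mu=\hat m_{t_0}-m_{t_0}$ and $\bar\varepsilon=\sup_td_0(m_t,\hat m_t)$. By (2.3), (2.1), (5.1) and Lemma 7,
$$\sup_t\|w(t)\|_{2+\beta}\le C\bar\varepsilon.$$
Let $P$ correspond to $b$, and put
$$\mathcal R=H(x,D\hat u)-H(x,Du)-D_pH(x,Du)\cdot Dw\ge c|Dw|^2.$$
By (2.1),
$$w(t)=P_{t,T}[G(\hat m_T)-G(m_T)]+\int_t^TP_{t,s}[F(\hat m_s)-F(m_s)-\mathcal R(s)]\,ds.\tag{5.4}$$
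Integrate this at $t=t_0$ against $m_{t_0}$, and add the same identity with the two equilibria exchanged. By (M),
$$c\int_{t_0}^T\!\!\int|Dw|^2\,d(m_s+\hat m_s)\,ds\le\int w(t_0)\,d\mu\le C\bar\varepsilon\varepsilon.\tag{5.5}$$

Next let $\phi\in C_b^{2+\beta}$. Apply (2.1), with the drift $\hat b$ of the second equilibrium, to $r\mapsto P_{r,s}\phi$. By Lemma 7,
$$\int\phi\,d(\hat m_s-m_s)=\int P_{t_0,s}\phi\,d\mu+\int_{t_0}^s\!\!\int(\hat b-b)\cdot DP_{r,s}\phi\,d\hat m_r\,dr.\tag{5.6}$$
We have $|\hat b-b|\le C|Dw|$ and $\|P_{r,s}\phi\|_1\le C\|\phi\|_1$. Smooth test functions suffice to compute $d_0$. Thus (5.5) and (5.6) give $\bar\varepsilon\le C\varepsilon+C(\bar\varepsilon\varepsilon)^{1/2}$. This proves (5.3), and hence uniqueness. ∎

Define $U(t_0,x,m_{t_0})=u(t_0,x)$. The restriction of an equilibrium to $[t,T]$ is an equilibrium, so
$$U(t,x,m_t)=u(t,x)\qquad(t_0\le t\le T).\tag{5.7}$$
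The function $U$ is bounded in $C^{2+\sigma}_b$ in $x$, and it is Lipschitz in $m$. By (5.7) and $d_0(m_t,m_{t_0})\le C|t-t_0|^{1/2}$, it is Hölder continuous in time. By interpolation, $U$, $D_xU$ and $D_x^2U$ are uniformly continuous.

### 5.3. The linearized problem

Fix an equilibrium $(u,m)$ with transition operators $P$. Put $\Gamma=D^2_{pp}H(x,Du)$, so that $cI\le\Gamma\le CI$. Let
$$\mathcal H=L^2([t_0,T]\times\mathbb R^d,\ m_t(dx)\,dt;\ \mathbb R^d).$$
Let $\mathcal X$ be the space of Borel functions $\zeta(t,x)$ with $\|\zeta\|_{\mathcal X}=\sup_t\|\zeta(t)\|_1<\infty$.

For a finite signed measure $\mu$ and $a\in\mathcal H$, define
$$\langle\rho_s[\mu,a],\phi\rangle=\int P_{t_0,s}\phi\,d\mu+\int_{t_0}^s\!\!\int a\cdot DP_{r,s}\phi\,dm_r\,dr,$$
$$\mathcal S[\mu,a](t)=P_{t,T}G'(m_T)\rho_T[\mu,a]+\int_t^TP_{t,s}F'(m_s)\rho_s[\mu,a]\,ds.$$
The integrals are taken pointwise in $x$, and their integrands are jointly Borel. By Lemma 7 and (5.1),
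$$\sup_s\|\rho_s[\mu,a]\|_-+\sup_t\|\mathcal S[\mu,a](t)\|_{2+\beta}\le C(\|\mu\|_-+\|a\|_{\mathcal H}).\tag{5.8}$$

**Lemma 11.** *For each $\mu$ and each $E\in\mathcal X$, the equation*
$$\zeta=\mathcal S[\mu,-\Gamma D\zeta]+E\tag{5.9}$$
*has a unique solution in $\mathcal X$. It satisfies*
$$\sup_t\|\zeta(t)-E(t)\|_{2+\beta}\le C(\|\mu\|_-+\|E\|_{\mathcal X}).$$

**Proof.** The substitutions $a=-\Gamma D\zeta$ and $\zeta=\mathcal S[\mu,a]+E$ show that (5.9) is equivalent to
$$\Gamma^{-1}a+D\mathcal S[0,a]=-D\mathcal S[\mu,0]-DE\qquad\text{in }\mathcal H.$$
The operator on the left is bounded by (5.8). With $\rho_s=\rho_s[0,a]$, Fubini's theorem gives
$$(D\mathcal S[0,a],a)_{\mathcal H}=\langle\rho_T,G'(m_T)\rho_T\rangle+\int_{t_0}^T\langle\rho_s,F'(m_s)\rho_s\rangle\,ds.$$
Each $\rho_s$ has the second form in Lemma 9, with
$$\Pi=1_{[t_0,s]}(r)\,m_r(dx)\,dr\,d\mathbb P,\qquad Y=X_s^{r,x},\qquad V=D_xX_s^{r,x}\,a(r,x).$$
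So the right side is nonnegative, and the operator is coercive with a uniform constant. The Lax–Milgram lemma and (5.8) finish the proof. ∎

Write $\zeta^\mu$ for the solution with $E=0$. It is linear in $\mu$. Define
$$J(t_0,x,m_{t_0},y)=\zeta^{\delta_y-m_{t_0}}(t_0,x).$$
By Lemma 11, $J$ is bounded and Lipschitz in $y$. For every finite signed measure $\mu$,
$$\int J(t_0,\cdot,m_{t_0},y)\,\mu(dy)=\zeta^{\mu-\mu(\mathbb R^d)m_{t_0}}(t_0,\cdot).\tag{5.10}$$
Indeed, this holds for finitely supported $\mu$ by linearity. Such measures are dense for $\|\cdot\|_{BL}$, and both sides are continuous in that norm. Consequently,
$$\|J\mu\|_{2+\beta}\le C\|\mu\|_-.\tag{5.11}$$

### 5.4. Differentiability in the measure

Let $(\hat u,\hat m)$ be a second equilibrium, and keep the notation $w,\mu,\varepsilon,\mathcal R$ of Proposition 10. By (H) and (5.3),
$$\|\mathcal R\|_{\mathcal X}+\|\hat b-b+\Gamma Dw\|_\infty\le C\varepsilon^2,\qquad\|\Gamma Dw\|_{\mathcal X}\le C\varepsilon.$$
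By (5.6), the functional $\hat m_s-m_s-\rho_s[\mu,-\Gamma Dw]$ maps $\phi$ to
$$\int_{t_0}^s\!\!\int(\hat b-b+\Gamma Dw)\cdot DP_{r,s}\phi\,d\hat m_r\,dr-\int_{t_0}^s\!\!\int\Gamma Dw\cdot DP_{r,s}\phi\,d(\hat m_r-m_r)\,dr.$$
By Lemma 7 and (5.3), its norm $\|\cdot\|_-$ is at most $C\varepsilon^2$.

Insert this into (5.4), and use (5.1) and (5.2). We obtain
$$w=\mathcal S[\mu,-\Gamma Dw]+E,\qquad\|E\|_{\mathcal X}=o(\varepsilon).$$
Thus $w-\zeta^\mu$ solves (5.9) with data $(0,E)$. Lemma 11 and (5.10) give
$$U(t,x,m')-U(t,x,m)=\int J(t,x,m,y)\,(m'-m)(dy)+o(d_0(m,m')),\tag{5.12}$$
uniformly in $t$, $x$ and $m,m'\in\mathcal P$.

By (5.10), $\int J(t,x,m,y)\,m(dy)=0$. So (5.12) implies that
$$J(t,x,m,y)=\lim_{h\downarrow0}\frac{U(t,x,(1-h)m+h\delta_y)-U(t,x,m)}h$$
uniformly in all variables. Each quotient is uniformly continuous, and hence so is $J$. Integrating (5.12) along segments shows that $U'=J$. By (5.11) and Lemma 8, the derivatives $D_x^aD_y^bU'$, $a,b\le2$, are bounded and uniformly continuous.

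### 5.5. Existence and uniqueness for (ME)

We first record a chain rule. Suppose that $V'$, $D_yV'$ and $D_y^2V'$ are bounded and uniformly continuous. Let $m_s$ be the flow of laws for a drift $b$. Apply (1.1), and then apply (2.1) to the test functions $V'(t+h,x,m_t+\lambda(m_{t+h}-m_t),\cdot)$. By continuity,
$$\lim_{h\downarrow0}\frac{V(t+h,x,m_{t+h})-V(t+h,x,m_t)}h=\int(\mathcal L_y+b(t,y)\cdot D_y)V'(t,x,m_t,y)\,m_t(dy).\tag{5.13}$$

*Existence.* For an equilibrium starting at time $t$, (5.7) gives
$$\begin{aligned}U(t+h,x,m_t)-U(t,x,m_t)={}&[u(t+h,x)-u(t,x)]\\&-[U(t+h,x,m_{t+h})-U(t+h,x,m_t)].\end{aligned}$$
Divide by $h$, and use (HJ) and (5.13). It follows that $U$ satisfies (ME) with the right time derivative in place of $\partial_tU$.

All the other terms of (ME) are bounded and uniformly continuous. For the integral term, use $\|\mathcal L\phi\|_\infty\le C\|\phi\|_2$ and approximate the integrand uniformly by functions that are Lipschitz in $y$. A continuous function with a continuous right derivative is $C^1$. Hence $U$ is a classical solution.

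*Uniqueness.* Let $V$ be a classical solution. The field
$$\mathsf b(t,x,m)=-D_pH(x,D_xV(t,x,m))$$
is bounded and uniformly continuous. It is Lipschitz in $(x,m)$, because $D_x^2V$, $D_xV'$ and $D_xD_yV'$ are bounded.

Fix $t_0$ and an initial law. Given two flows $m,m'$, let $X,X'$ be the processes with drifts $\mathsf b(s,\cdot,m_s)$ and $\mathsf b(s,\cdot,m_s')$, with the same noise and starting point. Gronwall's lemma gives
$$|X_t-X_t'|\le C\int_{t_0}^td_0(m_s,m_s')\,ds.$$
Picard iteration therefore gives a flow $m$ that is the flow of laws for its own drift $\mathsf b(t,\cdot,m_t)$.

By (5.13) and (ME), the function $u(t,x)=V(t,x,m_t)$ belongs to $C_b^{1,2}$ and solves (HJ) with data $F(\cdot,m_t)$ and $G(\cdot,m_T)$. So $(u,m)$ is an equilibrium, and Proposition 10 gives $V=U$. ∎

The construction of the equilibrium from $V$ did not use (L).

## 6. Sharpness

We use the elementary bound
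$$\int_1^\infty(1-\cos\rho a)\,\rho^{-1-\gamma}\,d\rho\ge c_\gamma|a|^\gamma\qquad(|a|\le1,\ 0<\gamma<2).\tag{6.1}$$

**Proof of Theorem 2.** By (1.3) and (6.1), $e\cdot Ae=0$ and $\int_{|z|<1}|e\cdot z|\,d\nu<\infty$.

Suppose that (ME) has a classical solution. By §5.5, there is $u\in C_b^{1,2}$ on $[0,T]\times\mathbb R^d$ with
$$\partial_tu=\tfrac12|Du|^2-\mathcal Lu,\qquad u(T,x)=\lambda\cos(e\cdot x).$$
Compare $u$ with $0$ and with its own translates, using (2.4). This shows that $u(t,\cdot)$ is a $2\pi$-periodic function of $e\cdot x$, and that
$$|u|\le\lambda,\qquad|u(t,x+z)-u(t,x)|\le\lambda|e\cdot z|.$$
Therefore $|\mathcal Lu|\le\Lambda\lambda$, where
$$\Lambda=1+|B|+2\int_{|z|<1}|e\cdot z|\,d\nu+2\nu(|z|\ge1).$$

The function $M(t)=\max_xu(t,x)$ is Lipschitz. At almost every $t$, its derivative equals $\partial_tu(t,x_t)$, where $x_t$ is a maximum point. There $Du=0$, so $M'\le\Lambda\lambda$. With $s=\min(T,1/(2\Lambda))$, we get
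$$M(T-s)\ge\lambda/2.$$

Now move with constant velocity $a$, $|a|\le\pi/s$, from a maximum point at time $T-s$ to a minimum point at time $T$. Along this path,
$$\frac{du}{dt}\ge\tfrac12|Du|^2+a\cdot Du-\Lambda\lambda\ge-\frac{\pi^2}{2s^2}-\Lambda\lambda.$$
Hence
$$M(T-s)\le-\lambda/2+\pi^2/(2s).$$
The two bounds are incompatible when $\lambda>\pi^2/(2s)$. ∎

**Proof of Corollary 3.** In part 1, $\psi(\xi)\le C|\xi|$ at infinity. Applying (6.1) in the coordinate directions gives $\int_{|z|<1}|z|^{3/2}\,d\nu<\infty$. If (1.2) holds, then (L2) holds with a constant multiple of $\kappa$. If (1.2) fails, then (1.3) holds. In part 2, $\psi\asymp|\xi|^\alpha$, and in part 3, $\psi=\sum_i|\xi_i|^{\alpha_i}$. In each of these cases, either (L1) or (1.3) holds, as stated. ∎

Every gauge occurs in part 1. Take $A=0$ and
$$\nu(dz)=1_{|z|<1}\,|z|^{-d-1}\kappa(1/|z|)^{-1}dz.$$
The lower bound for $\psi$ comes from the annulus $1\le|z||\xi|\le2$. The upper bound follows by splitting the integral at $|z|=|\xi|^{-1/2}$.
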